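\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\ASp}{ASp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fit}{Fit}
\DeclareMathOperator{\fix}{fix}

\title[Derangements in primitive affine groups]{On the proportion of derangements \\ in primitive affine groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

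\begin{abstract}
We prove that every primitive affine group of degree $n$ has a proportion of derangements at least $1/(q(\log n)^C)$. Here $C$ is an absolute constant, and $q$ is the order of a field over which a primitive component of the point stabiliser acts semilinearly. The factor $q$ is unavoidable. This is the affine counterpart of the logarithmic bound of {\L}uczak--Pyber and Fulman--Guralnick for all other primitive groups.

The proof rests on a result on linear groups: in a finite absolutely primitive subgroup of $\GL_e(q)$, the proportion of elements with eigenvalue $1$ is at least $1/((q-1)e^C)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a transitive permutation group of finite degree $n\ge 2$. The elements of $G$ that move every point are its \textit{derangements}, and we write $\delta(G)$ for their proportion in $G$. Jordan showed that $\delta(G)$ is positive. Through the Chebotarev density theorem, its size governs how often a polynomial has no root modulo a prime, and how many points are missed by a map of curves over a finite field. See \cite{Serre, GW} for these applications and \cite{Harper} for a recent survey.

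Cameron and Cohen \cite{CC} proved that $\delta(G)\ge 1/n$, and Guralnick and Wan \cite{GW} determined the groups with $\delta(G)<2/n$. Lower bounds reduce to primitive groups, and for most of these far more is true. The Boston--Shalev conjecture, proved by Fulman and Guralnick \cite{FG18} after work of {\L}uczak and Pyber \cite{LP}, says that $\delta(G)$ is bounded away from $0$ when $G$ is simple. As a consequence (see \cite{FG03} and \cite[Theorem~1.5]{Garzoni}), there is an absolute constant $\varepsilon>0$ such that
\begin{equation}\label{nonaffine}
\delta(G)\ge \frac{\varepsilon}{\log n}\qquad\text{for every primitive group $G$ that is not affine.}
\end{equation}

Affine groups have to be excluded here, because $\delta(\AGL_1(n))=1/n$. For them, the strongest general bound that we know is due to Garzoni \cite{Garzoni}: if $n$ is large and $G$ is not a Frobenius group, then $\delta(G)>1/(2\sqrt n)$. On the other hand, Spiga \cite{Spiga} and Anzanello \cite{Anz} have computed $\delta(G)$ exactly for the affine general linear group and for the affine classical groups. For example,
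\[
\delta(\ASp_{2m}(q))=\frac{1}{q+1}\left(1-\frac{1}{(-q)^{m(m+2)}}\right).
\]
In these formulas $\delta(G)$ is never much smaller than the reciprocal of the order of the field, however large the dimension is. We show that, up to a power of $\log n$, the same holds for every primitive affine group.

Let $G=V\rtimes H$, where $V=\F_p^d$ and $H\le\GL(V)$ is irreducible. Choose a decomposition $V=W_1\oplus\dots\oplus W_k$, permuted by $H$, such that the stabiliser of $W_1$ induces a primitive linear group $H_1$ on $W_1$. Choose a subfield $\F$ of $\End(W_1)$ that is maximal among those normalised by $H_1$. Put $q=|\F|=p^f$ and $e=\dim_{\F}W_1$. Then $d=efk$ and, up to conjugacy,
\[
H\le \GaL_e(q)\wr\Sym(k).
\]
We call any triple $(q,e,k)$ obtained in this way a \textit{type} of $G$. Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $C$ such that every primitive affine group $G$ of degree $p^d$ and type $(q,e,k)$, with $q=p^f$, satisfies
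\[
\delta(G)\ge\frac{1}{2fk\,(q-1)\,e^{C}}\qquad\text{and}\qquad \delta(G)\ge \frac{1}{q\,d^{\,C}}.
\]
\end{thm}

Table~\ref{examples} shows that the dependence on $q$ and on $k$ in the first bound is of the right order. In its last row, $p\equiv1\pmod 4$, $k$ is a power of $2$, and $h$ is the companion matrix of $X^k-a$ for a generator $a$ of $\F_p^\times$. This polynomial is irreducible, and $h$ is a monomial matrix of order $k(p-1)$.

\begin{table}[h]\centering
\caption{Examples for Theorem \ref{main}, with $q\ge4$}\label{examples}
\begin{tabular}{lcc}\toprule
$G$ & type & $\delta(G)$\\ \midrule
$\AGL_m(q)$ & $(q,m,1)$ & $\sum_{i=1}^m(-1)^{i-1}q^{-i(i+1)/2}$\\[.5em]
$\ASp_{2m}(q)$ & $(q,2m,1)$ & $\bigl(1-(-q)^{-m(m+2)}\bigr)/(q+1)$\\[.5em]
$\F_p^k\rtimes\langle h\rangle$ & $(p,1,k)$ & $(1-p^{-k})/(k(p-1))$\\ \bottomrule
\end{tabular}
\end{table}

Together with Eq.~\eqref{nonaffine}, the theorem gives one bound for all transitive groups. Logarithms are to the base $2$.

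\begin{coro}\label{transitive}
There is an absolute constant $C$ with the following property. Let $G$ be transitive of degree $n\ge2$, and let $\overline G$ be the primitive group induced by $G$ on a system of maximal blocks. If $\overline G$ is affine, let $(q,e,k)$ be a type of $\overline G$; otherwise let $q=1$. Then
\[
\delta(G)\ge \frac{1}{q(\log n)^{C}}.
\]
In particular, if $\delta(G)<n^{-1/m}(\log n)^{-C}$ for some positive integer $m$, then $\overline G$ is affine and $ek<m$.
\end{coro}

The exponent $1/m$ is optimal for every $m$, since $\delta(\AGL_m(q))\le 1/q$. The results of \cite{CC,GW} and \cite{Garzoni} concern the scales $n^{-1}$ and $n^{-1/2}$, where they are more precise. Corollary~\ref{transitive} restricts the structure of $G$ at every scale down to a power of $\log n$.

Theorem~\ref{main} is really a statement about eigenvalues. For a finite group $X$ and an $X$-module $V$, let $\alpha(X,V)$ be the proportion of elements of $X$ that fix a non-zero vector. Call a linear group \textit{absolutely primitive} if it is irreducible and primitive over the algebraic closure of the field.

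\begin{thm}\label{linear}
There is an absolute constant $C$ such that the following hold for every field $\F$ and every finite absolutely primitive group $K\le\GL(V)=\GL_e(\F)$.
\begin{enumerate}
\item\label{linear_finite} If $\F=\F_q$, then $\alpha(K,V)\ge 1/((q-1)e^C)$. Moreover, the proportion of elements of $K$ with an eigenvalue in $\F_q$ is at least $e^{-C}$.
\item\label{linear_cross} If $K$ has no component of Lie type in the characteristic of $\F$ (for example, if $K$ is soluble or $\F=\mathbb C$), then
\[
\frac{1}{|Z(K)|\,e^{C}}\le\alpha(K,V)\le\frac{e}{|Z(K)|}.
\]
\end{enumerate}
\end{thm}

The upper bound in \eqref{linear_cross} holds for every irreducible $K$ whose centre is scalar. So \eqref{linear_finite} determines $\alpha(K,V)$, up to a power of $e$, whenever $K$ contains $\F_q^\times$. We have not computed $C$, and we do not know whether $e^C$ can be replaced by a constant multiple of $e$.

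A primitive linear group can have order far larger than any power of $e$, and its generalised Fitting subgroup need not be irreducible. We therefore need a method that works without knowledge of the module. Our main tool is a family of products of Frobenius groups inside the large simple groups. In \emph{every} module, one of at most eight elements of such a subgroup fixes a non-zero vector, and each of these elements has a small centraliser. In Proposition~\ref{step} we use this to remove simple factors one layer at a time, also from non-split extensions. Components in the defining characteristic are treated separately, by highest weight theory.

The reduction to primitive linear groups and the notation $\alpha$ follow \cite{Garzoni}. Lemma~\ref{counting} is a variant of the bound in terms of the permutation rank in \cite{DFG}. Separating the large alternating and classical composition factors from the others goes back to Babai, Cameron and P\'alfy \cite{BCP}. Our proofs depend on the classification of the finite simple groups.

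\section{Preliminaries}

Groups are finite, and modules are non-zero finite-dimensional right modules over a field. The letters $C$ and $\varepsilon$ denote positive absolute constants, which may change from one occurrence to the next. A \textit{component} of a group $K$ is a quasisimple subnormal subgroup. We write $E(K)$ for the product of the components and $\Fit(K)$ for the Fitting subgroup.

\subsection*{Group theory preliminaries}

For $h\in H$, the map $u\mapsto uh+v$ is a derangement of $V$ exactly when $v\notin V(h-1)$. Hence, as in \cite{Spiga,Anz},
\begin{equation}\label{delta_alpha}
\delta(V\rtimes H)=\frac1{|H|}\sum_{h\in H}\left(1-\frac1{|C_V(h)|}\right)\ge \frac{\alpha(H,V)}{2}.
\end{equation}
Note that $\alpha(X,V)$ does not change if we extend the field or factor out a normal subgroup acting trivially.

\begin{lemma}\label{counting}
Let $V$ be an $X$-module, let $L\le X$, and let $U$ be an $L$-submodule of $V$. Let $\Omega$ be the set of right cosets of $L$ in $X$.
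\begin{enumerate}
\item\label{count_general} We have
\[
\alpha(X,V)\ge\frac1{|L|}\sum_{\substack{y\in L\\ C_U(y)\ne0}}\frac1{\fix_\Omega(y)}\ge\frac{\alpha(L,U)}{|X:L|}.
\]
\item\label{count_orbits} If $Y\le L$ acts trivially on $U$ and has at most $m$ orbits on $\Omega$, then $\alpha(X,V)\ge\alpha(L,U)/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal Y=\{y\in L\mid C_U(y)\ne0\}$, a union of conjugacy classes of $L$. Give the weight $1/\fix_\Omega(x)$ to each pair $(x,Lg)\in X\times\Omega$ with $gxg^{-1}\in\mathcal Y$. The total weight is $|X:L|\sum_{y\in\mathcal Y}1/\fix_\Omega(y)$. Each $x$ contributes at most $1$, and it contributes only if $C_V(x)\neq0$. This proves \eqref{count_general}.

In \eqref{count_orbits}, the set $\mathcal Y$ is a union of cosets $yY$. A point $\omega$ is fixed by at most $|Y|/|\omega Y|$ elements of $yY$, so the mean of $\fix_\Omega$ on $yY$ is at most $m$. By convexity, the mean of $1/\fix_\Omega$ is at least $1/m$.
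\end{proof}

\begin{lemma}\label{fixed_centraliser}
Let $X$ act on a set, let $A\trianglelefteq X$ and let $y\in X$. Then $y$ fixes at most $|C_A(y)|$ points in each orbit of $A$.
\end{lemma}

\begin{proof}
Suppose that $y$ fixes $\omega$. For $a\in A$, it fixes $\omega a$ if and only if $aya^{-1}y^{-1}\in A_\omega$. The fibres of the map $a\mapsto aya^{-1}y^{-1}$ have size $|C_A(y)|$, so there are at most $|A_\omega||C_A(y)|$ such elements $a$.
\end{proof}

We attach two sizes to a non-abelian simple group $S$.
\begin{itemize}
\item If $S=\Alt(m)$, put $\sigma(S)=2^m$ and $\sigma_0(S)=m$.
\item If $S$ is any other group of Lie type, of untwisted rank $\rho$ over $\F_s$, put $\sigma(S)=\sigma_0(S)=s^\rho$. (For the finitely many groups with two such descriptions, choose one.)
\item If $S$ is sporadic, put $\sigma(S)=\sigma_0(S)=|S|$.
\end{itemize}
The orders of the simple groups and of their outer automorphism groups \cite[\S5.1]{KL} give $|\Out(S)|\le\sigma_0(S)^C$ and $|\Aut(S)|\le|S|^2$. They also give $|S|\le\sigma_0(S)^C$ if we exclude the alternating groups of degree greater than some fixed bound and the classical groups of rank greater than that bound.

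\begin{lemma}\label{degrees}
Let $S\le\PGL_e(\F)$ be a non-abelian simple group.
\begin{enumerate}
\item\label{deg_cross} If $S$ is not of Lie type in the characteristic of $\F$, then $e\ge\sigma_0(S)^{\varepsilon}$. If $S=\Alt(m)$, then $e\ge\varepsilon m$.
\item\label{deg_finite} If $\F$ is finite, then $|\F|^e\ge\sigma(S)^\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $e\ge2$, finitely many groups may be ignored. Part \eqref{deg_cross} follows from the Landazuri--Seitz bounds \cite{LS} and from the bound $e\ge m-2$ for $m\ge9$; see \cite[\S5.3]{KL}. This also gives \eqref{deg_finite} for alternating groups.

A group of Lie type has an element of order at least $\sigma(S)^\varepsilon$. For bounded rank, take it in a Cartan subgroup. For a classical group of large rank, take the image of a Singer cycle of the subgroup $\SL_w(s)$ described in the proof of Lemma~\ref{systems}. Finally, every element of $\GL_e(\F)$ has order less than $|\F|^e$.
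\end{proof}

We use two further known facts. A primitive subgroup of $\Sym(m)$ that does not contain $\Alt(m)$ has order at most $4^m$ \cite{PS}. Every non-abelian simple group is generated by two Sylow $2$-subgroups \cite{Gur}.

\subsection*{Number theory preliminaries}

By Linnik's theorem \cite[Chapter~18]{IK}, for each prime $\ell_0$ there is a prime $\ell\equiv1\pmod{\ell_0}$ with $\ell\le\ell_0^C$. We also need Vinogradov's theorem for primes in a progression \cite{Ayoub}: every large integer $w\equiv1\pmod4$ has at least $\varepsilon w^2/(\log w)^3$ representations as a sum of three primes congruent to $3$ modulo $4$. A given prime occurs in at most $3w$ representations, so we obtain the following.

\begin{lemma}\label{three_primes}
Let $w$ be sufficiently large, and let $\Pi$ be a set of at most $\sqrt w$ primes. Then there are primes $m_1,m_2,m_3\notin\Pi$, all congruent to $3$ modulo $4$, with $w-3\le m_1+m_2+m_3\le w$.
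\end{lemma}

\section{Frobenius subgroups of simple groups}

Consider a direct product $\Phi=F_1\times\dots\times F_u$, where each $F_i=\langle y_i\rangle\rtimes\langle x_i\rangle$ is a Frobenius group with kernel $\langle y_i\rangle$ of prime order.

\begin{lemma}\label{frobenius}
For every $\Phi$-module $V$, one can choose $g_i\in\{x_i,y_i\}$ so that $g_1,\dots,g_u$ have a common non-zero fixed vector.
\end{lemma}

\begin{proof}
We may take the field to be algebraically closed. Suppose that $C_V(y_1)=0$. Then the order of $y_1$ is not the characteristic, so $V$ is a sum of eigenspaces of $y_1$ with non-trivial eigenvalues. The group $\langle x_1\rangle$ permutes these semiregularly, and hence $C_V(x_1)\ne0$. In either case we find $g_1$ such that $C_V(g_1)$ is a non-zero module for $F_2\times\dots\times F_u$, and we continue by induction.
\end{proof}

A \textit{Frobenius system} in a simple group $S$ is a subgroup $\Phi$ of this form with $0\le u\le3$. Its \textit{test elements} are the $2^u$ products $g_1\cdots g_u$ with $g_i\in\{x_i,y_i\}$. Its \textit{width} is the largest order of $C_S(g)$ for a test element $g$. The trivial subgroup is a Frobenius system of width $|S|$.

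\begin{lemma}\label{systems}
There are absolute constants $m_0$ and $\eta>0$ such that the following hold.
\begin{enumerate}
\item\label{sys_alt0} For $m>m_0$, the group $\Alt(m)$ has a Frobenius system of odd order and of width at most $m^C$.
\item\label{sys_alt} For $m>m_0$, the group $\Alt(m)$ has a Frobenius system of width at most $2^m$ whose order is divisible only by primes $\ell\ge m^\eta>2$.
\item\label{sys_class} A simple classical group $S$ of rank greater than $m_0$ has a Frobenius system of width at most $\sigma(S)^C$ whose order is coprime to the defining characteristic and to the order of the Schur multiplier of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A permutation of $m$ points with $v$ cycles has a centraliser of order at most $v!\,m^v\le m^{2v}$.

\eqref{sys_alt0} Apply Lemma~\ref{three_primes} with $w=m$ and $\Pi=\{3\}$. Let $F_i$ be the subgroup of index $2$ in $\AGL_1(m_i)$, which has odd order, and let the $F_i$ act on disjoint sets of sizes $m_i$. Every test element has at most $12$ cycles.

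\eqref{sys_alt} For small $\eta$ and large $m$, Linnik's theorem gives primes $\ell_0\in[m^\eta,2m^\eta]$ and $\ell\le\sqrt m$ with $\ell\equiv1\pmod{\ell_0}$. Let $\Phi$ be the Frobenius group of order $\ell\ell_0$, acting with $\lfloor m/\ell\rfloor$ orbits of length $\ell$ and fixing the remaining points. Each test element has at most $m/\ell_0+m/\ell+\ell\le3m^{1-\eta}$ cycles, which gives the bound for large $m$.

\eqref{sys_class} Let $S$ be defined over $\F_s$, and let $\widehat S$ be the corresponding quasisimple matrix group, of dimension $\nu$ over $\F_s$ or $\F_{s^2}$. Let $w=\nu$ in the linear case, and let $w$ be the Witt index otherwise, so that $\nu\le2w+2$. Then $\widehat S$ contains $\SL_w(s)$. Outside the linear case, this subgroup acts as the sum of its natural module, the dual module and a trivial module of dimension at most $2$.

Apply Lemma~\ref{three_primes} with $\Pi$ the set of prime divisors of $s\nu$. By Zsigmondy's theorem there is a prime $\ell_i$ modulo which $s$ has order $m_i$. On the $\F_s$-space $\F_{s^{m_i}}$, let $y_i$ be multiplication by an element of order $\ell_i$, and let $x_i$ be the map $a\mapsto a^s$. These generate a Frobenius group $F_i\le\SL_{m_i}(s)$ of order $\ell_im_i$. The product $\Phi=F_1\times F_2\times F_3\le\SL_w(s)$ has trivial centre, so it embeds in $S$.

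The Schur multiplier of $S$ has order dividing $4$ or $\gcd(\nu,s^2-1)$. Since $\ell_i\nmid s(s^2-1)$ and $m_i\nmid 2s\nu$, the order of $\Phi$ is as required. Each of $x_i,y_i$ has $m_i$ distinct eigenvalues on $\F_{s^{m_i}}$. So a test element $g$ is semisimple, and its eigenvalues on the natural module of $\widehat S$ have multiplicity at most $14$. Therefore $|C_S(g)|\le|C_{\widehat S}(g)|\le s^{28\nu}\le\sigma(S)^C$.
\end{proof}

\section{Eigenvalue $1$ in arbitrary modules}

Let $T$ be a group. A \textit{datum over $T$} is a quadruple $(X,D,Z,V)$, where $X$ is a group, $D$ is a normal subgroup with a given isomorphism $X/D\cong T$, the subgroup $Z\le D$ is central in $X$, and $V$ is any $X$-module. We shall bound $\alpha(X,V)$ from below, paying for $|Z|$ only once and for $|D:Z|$ by a fixed power.

\subsection{Removing simple factors}

\begin{prop}\label{step}
There are absolute constants $c\ge1$ and $C$ with the following property. Let $(X,D,Z,V)$ be a datum over $T$, and let $A=S_1\times\dots\times S_j$ be a normal subgroup of $T$, where the $S_i$ are non-abelian simple groups. Then there are a group $T'$ with
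\[
C_T(A)A/A\le T'\le T/A
\]
and a datum $(X',D',Z',V')$ over $T'$ such that $|Z'|=|Z|$, $|D'|\le|D|$ and
\begin{equation}\label{step_bound}
\alpha(X,V)\ge\alpha(X',V')\left(\frac{|D'|}{|D|}\right)^{c}\prod_{i=1}^j\sigma(S_i)^{-C}.
\end{equation}
If $D=Z$, then $D'=Z'$, and $\sigma$ can be replaced by $\sigma_0$.
\end{prop}

\begin{proof}
By induction on $j$, we may assume that $A\cong S^j$ is a minimal normal subgroup of $T$. Indeed, after a minimal normal subgroup inside $A$ has been removed, the new group $T'$ still contains the images of $A$ and of $C_T(A)$.

We may also assume that $D$ is nilpotent. To see this, let $X_0$ be minimal subject to $Z\le X_0$ and $X_0D=X$. Then $(X_0\cap D)/Z$ lies in the Frattini subgroup of $X_0/Z$, so $X_0\cap D$ is nilpotent. By Lemma~\ref{counting}\eqref{count_general}, passing to $X_0$ costs only the factor $|D:X_0\cap D|$, which \eqref{step_bound} allows.

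Write $A=N/D$. Identify each simple factor of $A$ with $S$. Conjugation then gives a homomorphism
\[
\theta\colon X\longrightarrow\Aut(S)\wr\Sym(j)
\]
with kernel $C_X(A)$, and $\theta(N)=S^j$. Let $\pi$ be the set of primes $r$ such that $N$ acts non-trivially on a chief factor of $X$ inside $O_r(D)$. If $D=Z$, then $\pi$ is empty. Let $m_0$ and $\eta$ be as in Lemma~\ref{systems}.

\medskip
\noindent\textit{Case 1: there is $r\in\pi$ such that either $S=\Alt(m)$ with $m>m_0$ and $r\ge m^\eta$, or $S$ is classical of rank greater than $m_0$ and of characteristic different from $r$.}

Let $M$ be a chief factor of $X$ inside $O_r(D)$ that $N$ does not centralise. The nilpotent group $D$ centralises $M$. So $M$ is a faithful semisimple $\F_rA$-module with $C_M(A)=0$. Over $\overline{\F}_r$, each irreducible constituent is a tensor product of modules for the simple factors. Hence $\dim M$ is at least $j$ times the least degree of a non-trivial representation of $S$ in characteristic $r$.

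By Lemma~\ref{degrees}\eqref{deg_cross}, in the alternating case $|M|\ge m^{\varepsilon mj}$. In the classical case $\log|M|\ge j\sigma(S)^\varepsilon$, while $\log|S|\le C(\log\sigma(S))^2$. In both cases
\begin{equation}\label{M_large}
|M|\ge|S|^{\varepsilon j}.
\end{equation}

Let $\ell=2$ in the alternating case, and let $\ell$ be the defining characteristic in the classical case. Thus $\ell\ne r$. Let $Q$ be a Sylow $\ell$-subgroup of $N$, and put $D'=N_D(Q)$. Two conjugates of the image of $Q$ generate $A$; in the classical case, take opposite unipotent subgroups. It follows that $|C_M(Q)|\le|M|^{1/2}$. An element of $M$ represented by an element of $D'$ is centralised by $Q$, because its commutators with $Q$ are both $\ell$-elements and $r$-elements. Hence
\begin{equation}\label{D_shrinks}
|D:D'|\ge|M:C_M(Q)|\ge|M|^{1/2}.
\end{equation}

Put $X'=N_X(Q)\cap\theta^{-1}(\Sym(j))$. Then $X'\cap N=D'$, and $Z\le D'$. The group $C_X(A)$ normalises $DQ$, so the Frattini argument gives $C_X(A)\le X'D$. Thus $(X',D',Z,V)$ is a datum over $T'=X'N/N$, and $T'$ contains the image of $C_T(A)$. Since $|X:N_X(Q)|=|N:N_N(Q)|$, Equations \eqref{M_large} and \eqref{D_shrinks} give
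\[
|X:X'|\le|S|^j\,|D:D'|\,|\Aut(S)|^j\le|D:D'|^c
\]
for an absolute constant $c$. Now \eqref{step_bound} follows from Lemma~\ref{counting}\eqref{count_general}.

\medskip
\noindent\textit{Case 2: Case 1 does not hold.}

Choose a Frobenius system $\Phi$ in $S$ as follows. If $S=\Alt(m)$ with $m>m_0$, use Lemma~\ref{systems}\eqref{sys_alt0} when $D=Z$, and Lemma~\ref{systems}\eqref{sys_alt} otherwise. If $S$ is classical of rank greater than $m_0$, use Lemma~\ref{systems}\eqref{sys_class}. In all other cases take $\Phi=1$. Then $|\Phi|$ is coprime to every prime in $\pi$ and to the order of the Schur multiplier of $S$. The width $b$ of $\Phi$ is at most $\sigma(S)^C$, and it is at most $\sigma_0(S)^C$ if $D=Z$.

We first lift $\Phi^j$ to $X$. Let $N_0$ be the last term of the derived series of $N$, and put $D_0=N_0\cap D$, so that $N_0/D_0\cong S^j$. Let $r\notin\pi$. Then $N$ induces a nilpotent group of automorphisms on $O_r(D)$, so the perfect group $N_0$ centralises $O_r(D)$. Therefore $N_0/O_{r'}(D_0)$ is a perfect central extension of $S^j$ by $O_r(D_0)$. Hence $O_r(D_0)=1$ unless $r$ divides the order of the multiplier of $S$. We conclude that $|D_0|$ is coprime to $|\Phi|$. By the Schur--Zassenhaus theorem, $N_0$ has a subgroup that $\theta$ maps isomorphically onto $\Phi^j$.

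Apply Lemma~\ref{frobenius} to this subgroup. We obtain an abelian subgroup $Y$ with $C_V(Y)\ne0$, such that
\[
Y\cong\theta(Y)=Y_1\times\dots\times Y_j.
\]
Here $Y_i\le\Phi$ is generated by the factors of a test element $g_i$. In particular, $g_i\in Y_i$ and $|Y_i|\le b$.

Let $\Sigma\le\Sym(j)$ be the stabiliser of the sequence $(g_1,\dots,g_j)$. It has index at most $8^j$ and normalises $\theta(Y)$. Put $L=\theta^{-1}(\theta(Y)\rtimes\Sigma)$. Then
\[
C_X(A)\le L,\qquad L\cap N=YD,\qquad |X:LN|\le(8|\Out(S)|)^j.
\]
The last inequality holds because $LN=\theta^{-1}(S^j\rtimes\Sigma)$. Put $X_1=N_L(Y)$ and $D_1=N_D(Y)$. The group $L\cap N_0=YD_0$ is normal in $L$, and all complements to $D_0$ in it are conjugate. Hence $L=X_1D$, and $X_1\cap N=YD_1$. It follows that
\[
(X',D',Z',V')=\bigl(X_1/Y,\ YD_1/Y,\ YZ/Y,\ C_V(Y)\bigr)
\]
is a datum over $T'=LN/N$. This group contains the image of $C_T(A)$. Also $|D'|=|D_1|$ and $|Z'|=|Z|$, because $Y\cap D=1$.

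It remains to count. Let $\Omega$ be the set of right cosets of $X_1$ in $X$. It maps onto the set of right cosets of $L$, with fibres of size $|D:D_1|$, and $A$ has $|X:LN|$ orbits on the latter set. So Lemma~\ref{fixed_centraliser} gives, for $y\in X_1$,
\[
\fix_\Omega(y)\le|D:D_1|\,(8|\Out(S)|)^j\,|C_A(y)|.
\]
Every coset of $Y$ in $X_1$ contains an element $y$ with $\theta(y)=(h_1,\dots,h_j)\tau$, where $h_i=g_i$ for one index $i$ in each cycle of $\tau$, and $h_i=1$ for all other indices. For this element, $C_A(y)$ is isomorphic to a direct product of groups $C_S(g_i)$, one for each cycle of $\tau$. Thus $|C_A(y)|\le b^j$.

The elements of $X_1$ that fix a non-zero vector of $V'$ form a union of cosets of $Y$, and $|Y|\le b^j$. Keep one element $y$ as above from each of these cosets. Lemma~\ref{counting}\eqref{count_general} then gives
\[
\alpha(X,V)\ge\frac{\alpha(X',V')}{|D:D_1|\,\bigl(8|\Out(S)|\,b^2\bigr)^j}.
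\]
This proves \eqref{step_bound}. If $D=Z$, then we are always in Case~2 and $D_1=Z$, which gives the last assertion.
\end{proof}

From now on $c$ is fixed. Let $\kappa(T)$ be the least real number such that
\begin{equation}\label{kappa}
\alpha(X,V)\ge\frac{1}{\kappa(T)\,|Z|\,|D:Z|^c}\qquad\text{for all data $(X,D,Z,V)$ over $T$.}
\end{equation}
The identity element shows that $\alpha(X,V)\ge1/|X|$, so $\kappa(T)\le|T|$.

\begin{coro}\label{rules}
Let $A\trianglelefteq T$.
\begin{enumerate}
\item\label{absorb} We have $\kappa(T)\le|A|^c\,\kappa(T/A)$.
\item\label{remove} If $A=S_1\times\dots\times S_j$ with the $S_i$ non-abelian simple, then
\[
\kappa(T)\le\prod_{i=1}^j\sigma(S_i)^C\cdot\max_{T'\le T/A}\kappa(T').
\]
\end{enumerate}
\end{coro}

\begin{proof}
For \eqref{absorb}, replace $D$ by the preimage of $A$. Part \eqref{remove} is immediate from Proposition~\ref{step}.
\end{proof}

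\subsection{Permutation groups}

\begin{prop}\label{permutation}
If $T\le\Sym(t)$, then $\kappa(T)\le2^{Ct}$.
\end{prop}

\begin{proof}
We use induction on $t$, and we may assume that $T\ne1$. Split a non-trivial orbit into $j\ge1$ minimal blocks of size $m\ge2$, and let $P$ be the primitive group induced on a block by its stabiliser. Collapse each of these blocks to a point. This gives an action of $T$ of degree
\[
t'=t-(m-1)j\le t-mj/2,
\]
whose kernel $N$ embeds in $P^j$. It suffices to prove that
\begin{equation}\label{perm_step}
\kappa(T)\le2^{C'mj}\max_{T'\le\Sym(t')}\kappa(T')
\end{equation}
for an absolute constant $C'$, since the induction then closes with $C=2C'$.

If $|P|\le4^m$, then \eqref{perm_step} follows from Corollary~\ref{rules}\eqref{absorb} applied to $N$. Otherwise $m\ge5$ and $P\ge\Alt(m)$, by \cite{PS}. The group $A=N\cap\Alt(m)^j$ is normal in $T$ and has index at most $2^j$ in $N$. It induces a normal subgroup of $P$ on each block. So $A$ is trivial or a subdirect product of $\Alt(m)^j$, and in either case it is a direct product of at most $j$ copies of $\Alt(m)$. Apply Corollary~\ref{rules}\eqref{remove} to $A$. Then, for each $T'\le T/A$, apply Corollary~\ref{rules}\eqref{absorb} to $T'\cap(N/A)$. This gives \eqref{perm_step}.
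\end{proof}

\section{Primitive linear groups}

In this section $\F$ is a finite or algebraically closed field of characteristic $p\ge0$, and $V=\F^e$. For $N\le\GL(V)$, we write $\F[N]$ for the $\F$-span of $N$ in $\End_\F(V)$. Note that every central simple $\F$-algebra is a full matrix algebra.

We call $K\le\GL(V)$ \textit{homogeneous} if it is normal in a group $K^*$ of semilinear transformations of $V$ such that $\F[N]$ is central simple whenever $N\trianglelefteq K^*$ and $N\le K$. By Clifford's theorem, an absolutely primitive group is homogeneous, with $K^*=K$. The following lemma gives our other source of examples.

\begin{lemma}\label{to_homogeneous}
Let $P\le\GL(U)$ be irreducible and primitive, where $U$ is a vector space over a finite prime field. Let $\F$ be maximal among the subfields of $\End(U)$ normalised by $P$, and let $f$ be its degree over the prime field. Then $K=C_P(\F)$ is a homogeneous subgroup of $\GL_\F(U)$, and $P/K$ is cyclic of order at most $f$.
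\end{lemma}

\begin{proof}
Take $K^*=P$, and let $N\trianglelefteq P$ with $N\le K$. Then $\F^\times N$ is normal in the primitive group $\F^\times P$, so $\F[N]$ is simple by Clifford's theorem. Its centre is a field that contains $\F$ and is normalised by $P$, so it is $\F$. Finally, $P/K$ embeds in $\Aut(\F)$.
\end{proof}

\subsection{Normal structure}

The next lemma is the standard description of the generalised Fitting subgroup. We include the proof for our setting.

\begin{lemma}\label{structure}
Let $K\le\GL(V)$ be homogeneous. Put $Z=K\cap\F^\times$, $R=\Fit(K)$ and $E=E(K)$, and let $S_1,\dots,S_t$ be the components of $K$. Then $Z(E)\le Z=Z(R)=Z(K)$, and the following hold.
\begin{enumerate}
\item $M=R/Z$ is abelian, and it is a direct sum of irreducible $K$-modules.
\item\label{struct_dim} Each $\F[S_i]$ is a matrix algebra of some degree $e_i\ge2$, and $|M|^{1/2}e_1\cdots e_t\le e$.
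\item\label{struct_out} The natural map $K/RE\to\Aut(M)\times\Out(E)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Every abelian normal subgroup of $K^*$ inside $K$ spans a commutative central simple algebra, so it lies in $Z$. This proves the statement about centres. If $R$ had class $a\ge3$, then $\gamma_{a-1}(R)$ would be such a subgroup and would not be central. So $M$ is abelian, and commutation is a non-degenerate pairing from $M\times M$ to the cyclic group $Z$.

For a $K^*$-submodule $M'$ of $M$, the preimage of $M'\cap M'^\perp$ is abelian. Hence $M=M'\oplus M'^\perp$. Thus $M$ is semisimple for $K^*$, and so also for $K$.

The algebra $\F[S_i]$ is semisimple by Clifford's theorem, and its centre lies in the centre of $\F[E]$, which is $\F$. So it is central simple. Coset representatives of $Z$ in $R$ are eigenvectors for conjugation by $R$, with distinct characters, so $\dim\F[R]=|M|$. The commuting central simple algebras $\F[R],\F[S_1],\dots,\F[S_t]$ generate their tensor product inside $\End_\F(V)$. This gives \eqref{struct_dim}.

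An automorphism of $R$ that is trivial on $Z$ and on $M$ is inner, because the pairing is non-degenerate. Since $C_K(RE)\le R$, we obtain \eqref{struct_out}.
\end{proof}

For a quasisimple group $S$, we write $\sigma(S)$ and $\sigma_0(S)$ for the sizes of $S/Z(S)$. Recall that $\Out(S)$ embeds in $\Out(S/Z(S))$.

\begin{lemma}\label{primitive_small}
Let $P\le\GL(U)$ be as in Lemma~\ref{to_homogeneous}. Then
\[
|Z(E(P))|\le|U|,\qquad \prod_{S}\sigma(S)\le|U|^C,\qquad|P:E(P)|\le|U|^C,
\]
where $S$ runs over the components of $P$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{structure} to $K=C_P(\F)$, noting that $E(P)=E(K)$ and $|U|=|\F|^e$. The first bound holds because $Z(E)\le\F^\times$. The second follows from Lemma~\ref{degrees}\eqref{deg_finite}, because $\sum e_i\le e$. For the third, we have
\[
|P:E(P)|\le f\,|Z|\,|M|\,|\Aut(M)|\;t!\,\prod_i|\Out(S_i)|.
\]
The last product is at most $|U|^C$ by the second bound. Moreover $|M|\le e^2$, $|\Aut(M)|\le|M|^{\log|M|}$, $t\le\log e$ and $ef\le\log|U|$. So each of the other factors is also at most $|U|^C$.
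\end{proof}

Call a component of $K$ a \textit{$p$-component} if $p>0$ and it is a quotient of a simply connected finite group of Lie type in characteristic $p$. Over all $p$, only finitely many quasisimple groups of Lie type in characteristic $p$ are not such quotients \cite[\S5.1]{KL}.

\subsection{Groups without $p$-components}

\begin{prop}\label{cross}
If $K\le\GL(V)$ is homogeneous and has no $p$-components, then
\[
\alpha(K,V)\ge\frac1{|Z(K)|\,e^C}.
\]
\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{structure}. By Lemma~\ref{degrees}\eqref{deg_cross} and Lemma~\ref{structure}\eqref{struct_dim},
\begin{equation}\label{components_small}
\prod_{i=1}^t\sigma_0(S_i)\le e^C,\qquad\text{and hence}\qquad\prod_{i=1}^t|\Out(S_i)|\le e^C.
\end{equation}

We first construct a normal series of $K$. Since $M$ is semisimple, we can write $M=\bigoplus_{a\in I}U_a$, where $K$ permutes the non-zero summands $U_a$, and the stabiliser of $U_a$ induces on it an irreducible primitive linear group $P_a$ over a prime field. Note that $\prod_a|U_a|=|M|\le e^2$.

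Let $B$ be the kernel of the action of $K$ on the set of all $U_a$ and all $S_i$. Then
\begin{equation}\label{top}
K/B\le\Sym(t')\quad\text{for some }t'\le3\log e.
\end{equation}
By Lemma~\ref{structure}\eqref{struct_out}, the group $B/RE$ embeds in $\prod_aP_a\times\prod_i\Out(S_i)$. Let $B_1$ and $B_0$ be the preimages in $B$ of
\[
\prod_aE(P_a)\times1\qquad\text{and}\qquad\prod_aZ(E(P_a))\times1,
\]
respectively. Both are normal in $K$. Lemma~\ref{primitive_small} and Eq.~\eqref{components_small} give
\begin{equation}\label{small_sections}
|B_0:ZE|\le|M|^2\le e^4,\qquad|B:B_1|\le e^C.
\end{equation}
The group $B_1/B_0$ embeds in $\prod_aE(P_a)/Z(E(P_a))$, and its projection to each factor is normal. So it is a subdirect product of some of the simple factors, and is therefore isomorphic to the direct product of some of them. By Lemma~\ref{primitive_small}, the product of $\sigma(S)$ over the simple factors $S$ of $B_1/B_0$ is at most $e^C$.

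Now apply Proposition~\ref{step} to the datum $(K,Z,Z,V)$ over $T=K/Z$, with $A=ZE/Z$. The elements of $B_1$ induce inner automorphisms on $E$, so $B_1/Z\le C_T(A)A$. We obtain a datum $(X',Z',Z',V')$ over a group $T'$ with $B_1/ZE\le T'\le K/ZE$. By Equations \eqref{components_small} and \eqref{kappa},
\[
\alpha(K,V)\ge\frac{\alpha(X',V')}{e^C}\ge\frac1{e^C\,|Z|\,\kappa(T')}.
\]

It remains to show that $\kappa(T')\le e^C$. Apply Corollary~\ref{rules}\eqref{absorb} to $B_0/ZE$, and then Corollary~\ref{rules}\eqref{remove} to $B_1/B_0$. This bounds $\kappa(T')$ by $e^C\kappa(T'')$ for some $T''\le K/B_1$. Apply Corollary~\ref{rules}\eqref{absorb} once more, to $T''\cap(B/B_1)$. By Eq.~\eqref{small_sections}, this costs another factor $e^C$ and leaves a subgroup of $K/B$. We conclude by Eq.~\eqref{top} and Proposition~\ref{permutation}.
\end{proof}

\subsection{Components in the defining characteristic}

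We use the following theorems of Steinberg and Curtis \cite[\S2.8]{GLS}. An absolutely irreducible module in characteristic $p$ for a simply connected finite group of Lie type in characteristic $p$ is, over $\overline\F_p$, the restriction of an irreducible module for the ambient algebraic group. The fixed space of a Sylow $p$-subgroup on it is a line, namely the highest weight space.

\begin{prop}\label{defining}
Let $\F$ be finite, and let $K\le\GL_e(\F)$ be homogeneous with at least one $p$-component. Then there are a divisor $m>1$ of $e$ and a homogeneous group $K_1\le\GL(V_1)=\GL_{e/m}(\F)$ such that
\[
\alpha(K,V)\ge\frac{\alpha(K_1,V_1)}{m}.
\]
\end{prop}

\begin{proof}
Let $E_p=S_1\cdots S_u$ be the product of the $p$-components. It is normal in $K^*$. So $V=W\otimes_\F V'$, where $\F[E_p]=\End(W)\otimes1$. Here $W=W_1\otimes\dots\otimes W_u$, and $W_i$ is an absolutely irreducible $S_i$-module. Put $m=\dim W$.

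Let $Q=Q_1\cdots Q_u$ be a Sylow $p$-subgroup of $E_p$, with $Q_i\le S_i$. Then $\lambda_i=C_{W_i}(Q_i)$ is a line, and so is $\lambda=C_W(Q)=\lambda_1\otimes\dots\otimes\lambda_u$. Put $V_1=C_V(Q)=\lambda\otimes V'$. Let $L$ and $L^*$ be the stabilisers of $V_1$ in $K$ and in $K^*$, and let $K_1$ and $K_1^*$ be the groups that they induce on $V_1$. By the Frattini argument, $K=LE_p$ and $K^*=L^*E_p$.

The right cosets of $L$ in $K$ correspond to the images of $\lambda$ under $E_p$. By the Bruhat decomposition, every $Q_i$-orbit on the images of $\lambda_i$ contains a line $\lambda_ig$, where $g$ represents an element of the Weyl group. Over $\overline\F_p$ these lines are weight spaces, so the distinct ones are linearly independent. Hence $Q_i$ has at most $\dim W_i$ orbits, and $Q$ has at most $m$ orbits on the cosets of $L$. As $Q$ acts trivially on $V_1$, the inequality follows from Lemma~\ref{counting}\eqref{count_orbits}.

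We check that $K_1$ is homogeneous with respect to $K_1^*$. Let $N_1\trianglelefteq K_1^*$ with $N_1\le K_1$, and let $N$ be its preimage in $L$. Then $N\trianglelefteq L^*$, so $NE_p\trianglelefteq K^*$. By the Skolem--Noether theorem, each $g\in N$ has the form $g_W\otimes g_{V'}$. Let $\mathcal A$ be the span of the elements $g_{V'}$. The algebra $\F[NE_p]=\End(W)\otimes\mathcal A$ is central simple, and hence so is $\mathcal A$. Finally, $g$ acts on $\lambda\otimes V'$ as a non-zero scalar multiple of $g_{V'}$. Thus $\F[N_1]\cong\mathcal A$.
\end{proof}

\begin{coro}\label{homogeneous}
If $K\le\GL(V)=\GL_e(q)$ is homogeneous, then $\alpha(K,V)\ge1/((q-1)e^C)$.
\end{coro}

\begin{proof}
Take $C\ge1$ as in Proposition~\ref{cross}, and use induction on $e$. If $K$ has no $p$-components, that proposition applies, and $|Z(K)|\le q-1$. Otherwise Proposition~\ref{defining} gives
\[
\alpha(K,V)\ge\frac1{m\,(q-1)\,(e/m)^C}\ge\frac1{(q-1)e^C}.\qedhere
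\]
\end{proof}

\subsection{Eigenvalues: proof of Theorem \ref{linear}}

\begin{proof}[Proof of Theorem $\ref{linear}$]
The first assertion of \eqref{linear_finite} is a case of Corollary~\ref{homogeneous}. For the second, let $\beta$ be the proportion of elements of $K$ with an eigenvalue in $\F_q$. The group $\F_q^\times K$ is also absolutely primitive. A matrix has at most $e$ scalar multiples with eigenvalue $1$, and it has none unless it has an eigenvalue in $\F_q$. Hence
\[
\frac1{(q-1)e^C}\le\alpha(\F_q^\times K,V)\le\frac{\beta e}{q-1},
\]
and so $\beta\ge e^{-C-1}$.

For \eqref{linear_cross}, we may assume that $\F$ is algebraically closed. The lower bound is Proposition~\ref{cross}. The upper bound holds because each coset of the scalar group $Z(K)$ contains at most $e$ elements with eigenvalue $1$.
\end{proof}

\section{Primitive affine groups}

\subsection{Derangements: proof of Theorem \ref{main}}

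\begin{proof}[Proof of Theorem $\ref{main}$]
Let $G=V\rtimes H$, and let $W_1$, $H_1$ and $\F$ be the objects that define the type $(q,e,k)$. The stabiliser of $W_1$ has index $k$ in $H$. By Lemma~\ref{to_homogeneous}, the group $K=C_{H_1}(\F)$ is a homogeneous subgroup of $\GL_e(q)$, of index at most $f$ in $H_1$. Equation~\eqref{delta_alpha}, Lemma~\ref{counting}\eqref{count_general} and Corollary~\ref{homogeneous} now give
\[
\delta(G)\ge\frac{\alpha(H,V)}{2}\ge\frac{\alpha(H_1,W_1)}{2k}\ge\frac{\alpha(K,W_1)}{2fk}\ge\frac1{2fk\,(q-1)\,e^C}.
\]
If $d\ge2$, then $2fke^C\le d^{\,C+1}$, since $d=efk$ and we may take $C\ge1$. If $d=1$, then $q=p$ and $\delta(G)=(1-1/p)/|H|\ge1/p$. This proves the second bound, after increasing $C$.
\end{proof}

\subsection{Transitive groups: proof of Corollary \ref{transitive}}

\begin{proof}[Proof of Corollary $\ref{transitive}$]
An element that fixes no block fixes no point, so $\delta(G)\ge\delta(\overline G)$. Let $\overline n\le n$ be the degree of $\overline G$. If $\overline G$ is not affine, then $\overline n\ge5$ and the bound follows from Eq.~\eqref{nonaffine}. If $\overline G$ is affine of degree $p^d$, then $d\le\log n$ and the bound follows from Theorem~\ref{main}.

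Finally, in the affine case $q^{ek}=\overline n\le n$. So $q\le n^{1/m}$ unless $\overline G$ is affine and $ek<m$.
\end{proof}

\end{document}
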